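\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newtheorem{rem}{Remark}[section]

\begin{document}

\title[Compactness for the perturbed $Q$-curvature equation]{A Short Proof of Compactness for $L^1$-Perturbations of the $Q$-curvature Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fardoun and Regbaoui showed that solutions to $L^1$-perturbations of the $Q$-curvature equation on a compact $4$-manifold either satisfy uniform exponential bounds or concentrate with quantized volume. We give a short proof of their theorem in its full generality, starting from the expansion of the Green function. We rescale a concentration point at the radius that captures nearly all of its mass, and argue by induction on that mass. No family of bubbles is extracted, and the classification of entire solutions is not needed.
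\end{abstract}

\maketitle

\section{Introduction and statement of the results}

Let $(M,g_0)$ be a compact Riemannian $4$-manifold without boundary, with scalar curvature $S_0$, Ricci tensor ${\rm Ric}_0$, volume element $dV_0$ and Laplacian $\Delta_0={\rm div}_0\nabla$. Its $Q$-curvature and its Paneitz operator are
\begin{align*}
Q_0&=-\tfrac16\left(\Delta_0S_0-S_0^2+3|{\rm Ric}_0|^2\right),\\
P_0u&=\Delta_0^2u-{\rm div}_0\left[\left(\tfrac23S_0g_0-2{\rm Ric}_0\right)\nabla u\right].
\end{align*}
The metric $e^{2u}g_0$ has $Q$-curvature $e^{-4u}(P_0u+Q_0)$. Hence $k_0=\int_MQ_0\,dV_0$ is a conformal invariant, and the conformal metrics with unit volume and constant $Q$-curvature are given by the solutions of
\begin{equation}\label{Q}
P_0u+Q_0=k_0e^{4u},\qquad \int_Me^{4u}\,dV_0=1 .
\end{equation}
We say that $P_0$ has trivial kernel if it annihilates only the constants.

For $P_0$ with trivial kernel, S.-Y.\,A. Chang and P. Yang \cite{CY} solved \eqref{Q} when $P_0\ge0$ and $k_0<16\pi^2$, and Z. Djadli and A. Malchiodi \cite{DM} solved it whenever $k_0\notin16\pi^2\N^*$. The second result rests on a compactness theorem of A. Malchiodi \cite{Ma}, in which $Q_0$ is replaced by a uniformly convergent sequence; see also O. Druet and F. Robert \cite{DR}. The two-dimensional models for this theorem are due to H. Brezis and F. Merle \cite{BM} and to Y.Y. Li and I. Shafrir \cite{LS}. Along the $Q$-curvature flow, the energy identity gives an error that is small only in $L^1$. This led A. Fardoun and R. Regbaoui to the following result \cite[Theorem 1.1]{FR}, of which we give a new proof.

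\begin{theo}\label{main}
Suppose that $P_0$ has trivial kernel, and let $f\in C^0(M)$. Let $u_n\in H^2(M)$ and $f_n\in L^1(M)$ be such that $f_n\to f$ in $L^1(M)$ and
\begin{equation}\label{eq}
P_0u_n+f_n=k_ne^{4u_n},\qquad \int_Me^{4u_n}\,dV_0=1,\qquad k_n=\int_Mf_n\,dV_0 .
\end{equation}
Put $k=\int_Mf\,dV_0$. Then

\smallskip
\noindent $1)$ either $(e^{|u_n|})_n$ is bounded in $L^p(M)$ for every $p\in[1,+\infty)$,

\smallskip
\noindent $2)$ or there are points $a_1,\dots,a_m\in M$ and integers $l_1,\dots,l_m\in\N^*$ such that, along a subsequence and in the sense of measures,
\[
e^{4u_n}\,dV_0\rightharpoonup\frac{16\pi^2}{k}\sum_{j=1}^ml_j\delta_{a_j},\qquad \sum_{j=1}^ml_j=\frac{k}{16\pi^2}.
\]
\end{theo}

The following consequence is immediate. It is the form in which the theorem enters the study of the flow in \cite[Section 5]{FR}, which we do not revisit.

\begin{cor}
If moreover $k\notin16\pi^2\N^*$, then $\sup_n\int_Me^{p|u_n|}\,dV_0<+\infty$ for every $p\in[1,+\infty)$.
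\end{cor}

The difficulty is that several bubbles may approach one point at unrelated scales. The proof in \cite{FR} identifies each bubble through the classification of C.-S. Lin \cite{Lin} and selects a maximal family of them. It then shows that no volume lies between the bubbles, by an integral Harnack inequality and an induction on the relative positions of their centers. Recently A. Malchiodi, F. Malizia and L. Martinazzi \cite{MMM} proved quantization on surfaces for a different class of errors, those small in $H^{-1}$. They too extract all the bubbles first, and then work up a tree of clusters. They also show that clusters do occur on surfaces.

We proceed from the large scale downwards. We write \eqref{eq} as an integral equation whose form is preserved by blow-up. At a concentration point, we rescale the smallest ball that contains all of the mass except a small amount $\eps$. If the limit has a density, its mass is given by a Pohozaev identity. Otherwise the limit is a sum of Dirac masses. Since only a mass $\eps$ was left outside the unit ball, Jensen's inequality alone shows that nothing is lost at infinity. By the choice of the ball there are then at least two Dirac masses, each lighter than the original one, and we conclude by induction. Distances between bubbles never appear.

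The ingredients have known sources. Lemma \ref{BMlem} and Proposition \ref{alt} are versions for potentials of the inequality and the alternative of \cite{BM}. Lemma \ref{poho} is the known mass identity for entire solutions \cite{Lin,Xu}; we prove it by the symmetrization used by H. Ohtsuka and T. Suzuki \cite{OS}. Proposition \ref{neck} is a simpler relative of the Harnack inequality \cite[Proposition 3.1]{FR}, and uses the same two tools, the Green kernel and Jensen's inequality. Choosing a scale with the concentration function is as in P.-L. Lions \cite{Li}. Leaving a fixed small mass outside the unit ball is the ``soft rescaling'' used for holomorphic curves and harmonic maps \cite[Chapter 4]{MS}, \cite{Pa}. A related induction on total curvature is used by Y. Li, J. Sun and H. Tang \cite{LST} to produce a bubble on a surface. Our contribution is to combine these ideas so that an induction on the mass replaces the analysis of the configuration of bubbles.

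\section{Preliminaries and blow-up analysis}

In this section we set up the integral equation and study its limits. The only fact we quote concerns the Green function $G$ of $P_0$ (see \cite{CY,Ma}). It is symmetric and smooth off the diagonal, the function $8\pi^2G(x,y)+\log d(x,y)$ extends continuously to $M\times M$, and every $u\in H^2(M)$ with $P_0u=F\in L^1(M)$ satisfies
\begin{equation}\label{green}
u(x)=\bar u+\int_MG(x,y)F(y)\,dV_0(y)\quad\text{a.e.}
\end{equation}
Here $d$ is the distance and $\bar u$ is the average of $u$.

\begin{rem}
The remainder in the expansion of $G$ is often only stated to be bounded, so we recall why it is continuous. A computation in normal coordinates shows that $P_0$ maps a cut-off of $-\log d(\cdot,y)$ to $8\pi^2\delta_y+O(d(\cdot,y)^{-2})$. The remainder is therefore bounded in $W^{4,3/2}(M)\subset C^1(M)$ as a function of $x$, uniformly in $y$. By symmetry it is Lipschitz in $(x,y)$.
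\end{rem}

We treat $M$ and $\R^4$ together. Let $X$ be either space, with distance $d$ and volume element $dV$. We write $B_r(a)$ for open balls, $B_r$ for the Euclidean ball centered at $0$, and $\|\cdot\|_1$ for the $L^1$ norm. Integrable functions are identified with measures, and $\rightharpoonup$ denotes convergence against continuous functions with compact support. Constants $C$ do not depend on $n$, and we discard finitely many terms of a sequence whenever convenient. Define
\[
K(x,y)=\begin{cases}8\pi^2G(x,y)&\text{on }M,\\[1mm] \log\dfrac{1+|y|}{|x-y|}&\text{on }\R^4,\end{cases}
\qquad L(x,y)=\log\Big(1+\frac1{d(x,y)}\Big)\ge0 .
\]
For a finite measure $\mu$ put $K\mu(x)=\int_XK(x,y)\,d\mu(y)$, and define $L\mu$ likewise. The difference $K-L$ is continuous on $X\times X$, and
\begin{equation}\label{KL}
|K-L|\le C\ \text{ on }M,\qquad |K-L|=\Big|\log\frac{1+|y|}{1+|x-y|}\Big|\le\log(1+|x|)\ \text{ on }\R^4 .
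\end{equation}

\begin{lem}\label{BMlem}
Let $p>0$.

\noindent {\rm (i)} If $\|F\|_1\le\theta<4/p$, then $\int_{B_1(z)}e^{pL|F|}\,dV\le C(X,p\theta)$ for all $z\in X$.

\noindent {\rm (ii)} If $(F_n)_n$ is bounded in $L^1(X)$, $|F_n|\rightharpoonup\omega$ and $\omega(\{a\})<4/p$, then $e^{p|KF_n|}$ is bounded in $L^1$ of a neighborhood of $a$, for $n$ large.

\noindent In particular, $e^{|KF|}\in L^p_{\rm loc}(X)$ for every $F\in L^1(X)$ and every finite $p$.
\end{lem}

\begin{proof}
For $F\neq0$, Jensen's inequality gives
\[
e^{pL|F|(x)}\le\int_X\Big(1+\frac1{d(x,y)}\Big)^{p\theta}\,\frac{|F(y)|}{\|F\|_1}\,dV(y).
\]
Since $p\theta<4$, integration in $x$ proves (i). For (ii), choose $r\le1$ and $\theta$ with $\omega(\overline{B_{2r}(a)})<\theta<4/p$. By \eqref{KL} we have $|KF_n|\le C+L(|F_n|\one_{B_{2r}(a)})$ on $B_r(a)$, and (i) applies for $n$ large. The last assertion is (ii) for a constant sequence.
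\end{proof}

\begin{Def}\label{adm}
A bounded sequence of nonnegative functions $\rho_n\in L^1(X)$ is \emph{admissible} if
\begin{equation}\label{int}
\rho_n=\exp\big(c_n+4K(\rho_n+\sigma_n)+h_n\big)\quad\text{a.e. in }\Omega_n ,
\end{equation}
where $c_n\in\R$, $\|\sigma_n\|_1\to0$, each compact subset of $X$ lies in $\Omega_n$ for $n$ large, and $h_n$ converges locally uniformly to a continuous function $h$.
\end{Def}

\begin{prop}\label{alt}
Let $(\rho_n)_n$ be admissible and $\rho_n\rightharpoonup\mu$. Along a subsequence,

\smallskip
\noindent {\rm (a)} either $c_n\to c\in\R$ and $\mu=e^{c+4K\mu+h}\,dV$,

\smallskip
\noindent {\rm (b)} or $c_n\to-\infty$ and $\mu$ is a finite (possibly empty) sum of Dirac masses, each of weight at least $1$.
\end{prop}

\begin{proof}
The truncated kernel $K_t=K-(L-t)^+$ is continuous, and on $\R^4$ it tends to $0$ as $y\to\infty$. Hence $K_t(\rho_n+\sigma_n)\to K_t\mu$ pointwise and locally boundedly. Since $\sup_y\int_X(L(x,y)-t)^+dV(x)\to0$ as $t\to+\infty$, it follows that $K(\rho_n+\sigma_n)\to K\mu$ in $L^1_{\rm loc}(X)$. Along a subsequence we thus have $c_n\to c\in[-\infty,+\infty]$ and
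\[
\rho_n\to\rho:=e^{c+4K\mu+h}\quad\text{a.e.}
\]
By Fatou's lemma $\rho$ is integrable, so $c<+\infty$.

Let $S$ be the finite set of points $a$ with $\mu(\{a\})\ge1$. Near any other point, Lemma \ref{BMlem}(ii) bounds $\rho_n$ in $L^q$ for some $q>1$. By Vitali's theorem, $\mu=\rho\,dV$ on $X\setminus S$. If $c=-\infty$, then $\rho=0$, which is (b). If $c$ is finite, then $S$ is empty, which is (a). Indeed, near a point $a\in S$ we would have $K\mu\ge L(\cdot,a)-C$, hence $\rho\ge C^{-1}d(\cdot,a)^{-4}$, contradicting the integrability of $\rho$.
\end{proof}

\begin{lem}\label{poho}
If $\rho\in L^1(\R^4)$ and $\rho=e^{c+4K\rho}$ with $c\in\R$, then $\int_{\R^4}\rho\,dx=2$.
\end{lem}

\begin{proof}
By Lemma \ref{BMlem}, $\rho\in L^p_{\rm loc}$ for all finite $p$. Hence $\int|x-y|^{-1}\rho(y)\,dy$ is locally bounded, $K\rho$ is of class $C^1$, and
\[
\nabla\rho(x)=-4\rho(x)\int\frac{x-y}{|x-y|^2}\,\rho(y)\,dy .
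\]
Multiply by a smooth vector field $Z$ with compact support, integrate by parts, and symmetrize in $x$ and $y$. This gives
\[
\int\rho\,{\rm div}Z\,dx=2\iint\frac{(Z(x)-Z(y))\cdot(x-y)}{|x-y|^2}\,\rho(x)\rho(y)\,dx\,dy .
\]
Take $Z(x)=\chi(x/R)\,x$, where $\chi\in C_c^\infty(\R^4)$ equals $1$ near $0$. The Lipschitz constant of $Z$ does not depend on $R$. Letting $R\to+\infty$, we obtain $4\|\rho\|_1=2\|\rho\|_1^2$ by dominated convergence, and $\|\rho\|_1>0$.
\end{proof}

We now check that admissibility survives blow-up. Let $(\rho_n)_n$ be admissible on $X$, let $\rho_n\rightharpoonup\mu$, and suppose that
\begin{equation}\label{iso}
\mu\big(B_{3s}(a)\setminus\{a\}\big)=0 .
\end{equation}
We take $s>0$ so small that normal coordinates at $a$ identify $B_{3s}(a)$ with $B_{3s}\subset\R^4$. In these coordinates $dV=J\,dx$ with $J(0)=1$, and $|x-y|$ denotes the Euclidean distance. Given points $x_n\to0$ and positive numbers $r_n\to0$, put
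\begin{equation}\label{hat}
\widehat\rho_n(z)=r_n^4\,(J\rho_n\one_{B_s})(x_n+r_nz),\qquad \widehat\Omega_n=r_n^{-1}(B_s-x_n).
\end{equation}

\begin{lem}\label{scale}
The sequence $(\widehat\rho_n)_n$ is admissible on $\R^4$, with domains $\widehat\Omega_n$ and with functions $\widehat h_n$ that tend to $0$ locally uniformly and satisfy $|\widehat h_n|\le C$ on $\widehat\Omega_n$.
\end{lem}

\begin{proof}
For $x\in B_s$ and $y\in X\setminus\{0,x\}$, set $E(x,y)=K(x,y)+\log|x-y|$ if $y\in B_{2s}$, and $E(x,y)=K(x,y)$ otherwise. Then $E$ is bounded, and
\begin{equation}\label{E}
\sup_y|E(x,y)-E(0,y)|\to0\quad\text{as }x\to0 .
\end{equation}
Indeed, for $y\notin B_{2s}$ both $K$ and $\nabla_xK$ are bounded. For $y\in B_{2s}$, the function $E$ is the sum of the uniformly continuous function $K+\log d$ and the bounded function $\log(|x-y|/d(x,y))$. The latter tends to $0$ as $x\to0$, uniformly in $y$, because $d(0,y)=|y|$ and the metric is Euclidean at the origin.

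Equation \eqref{int} can therefore be written on $B_s$ as
\[
J\rho_n(x)=\exp\Big(c_n'+4\int_{B_{2s}}\log\frac1{|x-y|}\,(\rho_n+\sigma_n)(y)J(y)\,dy+h_n'(x)\Big),
\]
where $c_n'\in\R$ and
\[
h_n'(x)=h_n(x)-h(0)+\log J(x)+4\int_X\big(E(x,y)-E(0,y)\big)(\rho_n+\sigma_n)(y)\,dV(y).
\]
The functions $h_n'$ are uniformly bounded on $B_s$, and by \eqref{E} we have $h_n'(x)\to0$ as $(x,n)\to(0,+\infty)$. Substitute $x=x_n+r_nz$ and $y=x_n+r_nw$. Then
\[
\log\frac1{|x-y|}=\log\frac{1+|w|}{|z-w|}-\log\big(r_n(1+|w|)\big),
\]
and the last term only changes the constant. We obtain \eqref{int} for $\widehat\rho_n$, with $\widehat h_n(z)=h_n'(x_n+r_nz)$ and
\[
\widehat\sigma_n(z)=r_n^4\,\big(J\sigma_n\one_{B_{2s}}+J\rho_n\one_{B_{2s}\setminus B_s}\big)(x_n+r_nz).
\]
Finally, $\|\widehat\sigma_n\|_1\to0$ by \eqref{iso}.
\end{proof}

\section{Integral estimate on the neck}

In this section we show that, when nearly all the mass lies in the unit ball, the remaining mass has an integrable tail.

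\begin{prop}\label{neck}
Let $(\rho_n)_n$ be admissible on $\R^4$, with $|h_n|\le C$ on $\Omega_n$ and $\rho_n=0$ outside $\Omega_n$. Suppose that
\[
\|\rho_n\|_1\to\alpha,\qquad \int_{B_1}\rho_n\,dx=\alpha-\eps,\qquad 0<\eps<\tfrac12,\qquad \alpha-3\eps>1 .
\]
Then $\int_{|x|\ge2}\rho_n\,dx\le Ce^{c_n}$ for $n$ large.
\end{prop}

\begin{proof}
Write $\rho_n+\sigma_n=\rho_n\one_{B_1}+\tau_n$, so that $\|\tau_n\|_1\le2\eps$ for $n$ large. Let $|x|\ge2$. We have $K(x,y)\le\log6-\log(1+|x|)$ for $y\in B_1$, while \eqref{KL} gives $K\tau_n(x)\le L|\tau_n|(x)+2\eps\log(1+|x|)$. Hence, by \eqref{int},
\[
\rho_n(x)\le Ce^{c_n}(1+|x|)^{-4(\alpha-3\eps)}\,e^{4L|\tau_n|(x)} .
\]
Since $8\eps<4$, Lemma \ref{BMlem}(i) bounds the integral of the last factor over any unit cube by a fixed constant. Summing over the unit cubes centered at lattice points, we find
\[
\int_{|x|\ge2}\rho_n\,dx\le Ce^{c_n}\sum_{z\in\mathbb Z^4}(1+|z|)^{-4(\alpha-3\eps)} .
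\]
The series converges because $\alpha-3\eps>1$.
\end{proof}

\section{Volume quantization and proof of Theorem \ref{main}}

We first prove quantization for all admissible sequences, and then apply it to \eqref{eq}.

\begin{prop}\label{quant}
Let $(\rho_n)_n$ be admissible on $M$ or on $\R^4$, and let $\rho_n\rightharpoonup\mu$. Then the weight of every atom of $\mu$ is an even integer.
\end{prop}

\begin{proof}
Let $\alpha=\mu(\{a\})>0$. Case (b) of Proposition \ref{alt} must hold, so $\alpha\ge1$ and \eqref{iso} is satisfied for small $s$. We argue by induction on the integer part of $\alpha$. Thus we may assume the result for all atoms of weight at most $\alpha-1$, for all admissible sequences; when $\alpha<2$ there are no such atoms. Fix $\eps>0$ so small that
\begin{equation}\label{eps}
[\alpha-3\eps,\alpha)\ \text{ contains no integer}.
\end{equation}
In particular $\eps<1/3$.

In the coordinates used in \eqref{hat}, consider the concentration function
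\[
\Phi_n(r)=\max_{x\in\R^4}\int_{B_r(x)\cap B_s}J\rho_n\,dy .
\]
It is continuous and nondecreasing, and $\Phi_n(0)=0$. By \eqref{iso}, $\Phi_n(r)\to\alpha$ for each fixed $r>0$. So there are $r_n\to0$ with $\Phi_n(r_n)=\alpha-\eps$. Let $x_n$ attain this maximum. Then $x_n\to0$, because the mass of $B_s\setminus B_r$ tends to $0$ for each $r>0$. The functions \eqref{hat} satisfy
\[
\|\widehat\rho_n\|_1\to\alpha,\qquad \int_{B_1}\widehat\rho_n\,dx=\max_{z\in\R^4}\int_{B_1(z)}\widehat\rho_n\,dx=\alpha-\eps .
\]
Along a subsequence $\widehat\rho_n\rightharpoonup\nu$, where consequently
\begin{equation}\label{nu}
\alpha-\eps\le\nu(\R^4)\le\alpha,\qquad \nu(\{z\})\le\alpha-\eps\quad\text{for all }z\in\R^4 .
\end{equation}
By Lemma \ref{scale}, Proposition \ref{alt} applies to $(\widehat\rho_n)_n$, with $h=0$.

\medskip
\noindent\textbf{First case: (a) holds.} Lemma \ref{poho} gives $\nu(\R^4)=2$. By \eqref{nu} and \eqref{eps}, $\alpha=2$.

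\medskip
\noindent\textbf{Second case: (b) holds.} Then $\widehat c_n\to-\infty$, and by \eqref{nu},
\[
\nu=\sum_{j=1}^N\alpha_j\delta_{z_j},\qquad N\ge1,\qquad 1\le\alpha_j\le\alpha-\eps .
\]
In particular $\alpha>1$, so $\alpha-3\eps>1$ by \eqref{eps}. Proposition \ref{neck} now shows that $\int_{|x|\ge2}\widehat\rho_n\,dx\to0$, and therefore
\[
\alpha_1+\dots+\alpha_N=\alpha .
\]
Since each $\alpha_j<\alpha$, we have $N\ge2$, and so each $\alpha_j\le\alpha-1$. By the induction hypothesis every $\alpha_j$ is an even integer, and hence so is $\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{eq} and \eqref{green},
\begin{equation}\label{rep}
u_n=\bar u_n+KF_n+v,\qquad F_n=\frac{k_ne^{4u_n}+f-f_n}{8\pi^2},\qquad v=-\frac{Kf}{8\pi^2}\in C^0(M).
\end{equation}
Suppose that alternative 1) fails. By Lemma \ref{BMlem}, each $e^{|u_n|}$ belongs to every $L^p(M)$ with $p$ finite. So there are $p\ge1$ and a subsequence such that
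\begin{equation}\label{unb}
\int_Me^{p|u_n|}\,dV_0\to+\infty,\qquad e^{4u_n}\rightharpoonup\omega,
\end{equation}
where $\omega$ is a probability measure. Note that $|F_n|\rightharpoonup|k|\,\omega/(8\pi^2)$, and that $\bar u_n\le C$ by Jensen's inequality.

We claim that $\omega$ has an atom. If not, Lemma \ref{BMlem}(ii) and the compactness of $M$ bound $e^{|u_n-\bar u_n|}$ in every $L^q(M)$ with $q$ finite. Then $e^{-4\bar u_n}=\int_Me^{4(u_n-\bar u_n)}dV_0\le C$, so $(\bar u_n)_n$ is bounded. This contradicts \eqref{unb}.

Next, $k>0$. If $k\le0$, then $\|F_n^+\|_1\to0$, while $u_n\le C+LF_n^+$ by \eqref{rep} and \eqref{KL}. Lemma \ref{BMlem}(i) would then bound $e^{4u_n}$ in $L^2(M)$, and $\omega$ would have no atom.

Thus $k_n>0$ for $n$ large, and \eqref{rep} says that $\rho_n=k_ne^{4u_n}/(8\pi^2)$ is admissible on $M$, with
\[
\Omega_n=M,\qquad c_n=4\bar u_n+\log\frac{k_n}{8\pi^2},\qquad \sigma_n=\frac{f-f_n}{8\pi^2},\qquad h_n=4v .
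\]
Its limit $k\omega/(8\pi^2)$ has an atom. By Propositions \ref{alt} and \ref{quant}, there are $a_1,\dots,a_m\in M$ and $l_1,\dots,l_m\in\N^*$ with
\[
\frac{k}{8\pi^2}\,\omega=\sum_{j=1}^m2l_j\delta_{a_j}.
\]
Since $\omega(M)=1$, we get $\sum_jl_j=k/(16\pi^2)$. This is alternative 2).
\end{proof}

\begin{thebibliography}{99}

\bibitem{BM} H. Brezis and F. Merle, \emph{Uniform estimates and blow-up behavior for solutions of $-\Delta u=V(x)e^u$ in two dimensions}, Comm. Partial Differential Equations \textbf{16} (1991), 1223--1253.

\bibitem{CY} S.-Y. A. Chang and P. C. Yang, \emph{Extremal metrics of zeta function determinants on $4$-manifolds}, Ann. of Math. \textbf{142} (1995), 171--212.

\bibitem{DM} Z. Djadli and A. Malchiodi, \emph{Existence of conformal metrics with constant $Q$-curvature}, Ann. of Math. \textbf{168} (2008), 813--858.

\bibitem{DR} O. Druet and F. Robert, \emph{Bubbling phenomena for fourth-order four-dimensional PDEs with exponential growth}, Proc. Amer. Math. Soc. \textbf{134} (2006), 897--908.

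\bibitem{FR} A. Fardoun and R. Regbaoui, \emph{Compactness properties for geometric fourth order elliptic equations with application to the $Q$-curvature flow}, arXiv:1405.0024 (2014).

\bibitem{LST} Y. Li, J. Sun and H. Tang, \emph{Metrics on a surface with bounded total curvature}, arXiv:1911.02856 (2019).

\bibitem{LS} Y. Y. Li and I. Shafrir, \emph{Blow-up analysis for solutions of $-\Delta u=Ve^u$ in dimension two}, Indiana Univ. Math. J. \textbf{43} (1994), 1255--1270.

\bibitem{Lin} C.-S. Lin, \emph{A classification of solutions of a conformally invariant fourth order equation in $\R^n$}, Comment. Math. Helv. \textbf{73} (1998), 206--231.

\bibitem{Li} P.-L. Lions, \emph{The concentration-compactness principle in the calculus of variations. The locally compact case, part 1}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{1} (1984), 109--145.

\bibitem{Ma} A. Malchiodi, \emph{Compactness of solutions to some geometric fourth-order equations}, J. Reine Angew. Math. \textbf{594} (2006), 137--174.

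\bibitem{MMM} A. Malchiodi, F. Malizia and L. Martinazzi, \emph{Quantization for Palais--Smale sequences of the Liouville functional on closed surfaces}, arXiv:2609.21851 (2026).

\bibitem{MS} D. McDuff and D. Salamon, \emph{$J$-holomorphic curves and symplectic topology}, Amer. Math. Soc. Colloq. Publ. \textbf{52}, 2004.

\bibitem{OS} H. Ohtsuka and T. Suzuki, \emph{Palais--Smale sequence relative to the Trudinger--Moser inequality}, Calc. Var. Partial Differential Equations \textbf{17} (2003), 235--255.

\bibitem{Pa} T. H. Parker, \emph{Bubble tree convergence for harmonic maps}, J. Differential Geom. \textbf{44} (1996), 595--633.

\bibitem{Xu} X. Xu, \emph{Uniqueness and non-existence theorems for conformally invariant equations}, J. Funct. Anal. \textbf{222} (2005), 1--28.

\end{thebibliography}

\end{document}
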